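\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Excitation energies from finitely many cumulants:\\ a convergent formula and the optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schork and Fulde expressed the energy of an excited state through the cumulants of the Hamiltonian. Their formula involves all orders, and it assumes an overlap above $1/2$ with the reference state, which is lost in large systems. We give an explicit linear combination of the first $n$ cumulants and prove that it converges under a weaker condition. This condition is itself size consistent and allows an exponentially small overlap. For independent fragments with overlap $p>1/2$ each, and with spectra within $W$ of the target levels, the worst-case error per fragment is asymptotic to $\pi W\arcsin r/[2\log(1/r)\log n]$, where $r=(1-p)/p$. We show that no function of $n$ cumulants has a better rate or a smaller leading constant, and that a spectral gap does not improve the rate.

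As an application we treat a lattice of bonds with commuting interactions. There the energies of local excitations are obtained with an error bound that is independent of the volume.
\end{abstract}
\maketitle

\section{Introduction}
Cumulants add when independent systems are put together, as energies do. This makes them natural variables for size-consistent calculations~\cite{Kubo}. For a Hamiltonian $H$ and a normalized reference state $|\Phi\rangle$, the cumulants $\kappa_k=\langle\Phi|H^k|\Phi\rangle^c$ are defined by
\begin{equation}
F(s)=\log\langle\Phi|e^{sH}|\Phi\rangle=\sum_{k\ge1}\kappa_k\frac{s^k}{k!}.
\end{equation}
We assume that the expectation value is finite for small real $s$, as it always is in a finite basis.

Horn and Weinstein obtained the ground-state energy as the limit of $F'(s)$ for $s\to-\infty$~\cite{HW}. Pad\'e extrapolations~\cite{Stubbins}, the connected moments expansion (CMX)~\cite{CMX} and the plaquette expansion~\cite{Hollenberg} estimate this energy from finitely many $\kappa_k$. Becker and Fulde wrote it in terms of a cumulant wave operator $\Omega$~\cite{BF}.

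Schork and Fulde~\cite{SF} reached excited states by following the imaginary $s$ axis. They proved that an eigenstate $|\Psi\rangle$ with energy $E$ satisfies
\begin{equation}
E=\lim_{t\to\infty}\frac{F(it)}{it}
\qquad\text{if}\quad |\langle\Phi|\Psi\rangle|^2>\tfrac12 ,
\label{SFlimit}
\end{equation}
and a Fourier transform turns this into their representation $E=(H|\Omega)$. The method of increments for excited states rests on the same condition~\cite{KF}. Model calculations indicate that the CMX can converge to an excited state of large overlap, but also that it can oscillate~\cite{AFR}.

Two problems remain. First, the condition in Eq.~(\ref{SFlimit}) is not size consistent, because overlaps multiply. Second, Eq.~(\ref{SFlimit}) does not say how $E$ should be computed from $\kappa_1,\dots,\kappa_n$, or how accurately this can be done.

We replace the overlap condition by the following one. Suppose that $F$ continues analytically to a strip $|\Re s|<h$ and that
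\begin{equation}
F(s)=Es+R(s),\qquad
|\Im R(s)|\le\Theta\ \text{ in the strip},\qquad
|\Im R(it)|\le\theta\ \text{ for real }t .
\label{cond}
\end{equation}
This follows from an overlap above $1/2$. It also survives when independent systems are combined: $E$, $\Theta$ and $\theta$ add, and $h$ is the smaller of the two widths.

Condition~(\ref{cond}) suggests a formula. The map $s(w)=(4h/\pi)\arctan w$ takes the unit disc onto the strip, so the series
\begin{equation}
F(s(w))=\sum_{m\ge1}b_mw^m,\qquad
b_m=\sum_{k=1}^m\frac{\kappa_k}{k!}\Big(\frac{4h}{\pi}\Big)^k[w^m](\arctan w)^k
\end{equation}
converges for $|w|<1$. Here $[w^m]$ extracts a Taylor coefficient. The limit $t\to\infty$ corresponds to $w\to i$. We truncate the numerator and the denominator of $\Im F/\Im s$ at order $n$ and evaluate them at $w=i\rho$:
\begin{equation}
E^{(n)}=\frac{\pi}{4h}\,
\frac{\sum_{m\le n,\ m\text{ odd}}(-1)^{(m-1)/2}\,b_m\rho^m}
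{\sum_{m\le n,\ m\text{ odd}}\rho^m/m},
\qquad \rho=n^{-1/n}.
\label{formula}
\end{equation}
This expression is linear in the cumulants and therefore exactly size consistent at every order. Our first result is that condition~(\ref{cond}) implies, for all $n\ge3$,
\begin{equation}
|E^{(n)}-E|\le\frac{\pi}{2h\log(n/\log n)}
\Big(\theta+\frac{\Theta}{\sqrt{n\log n}}\Big).
\label{upper}
\end{equation}

The convergence is slow, and one might expect a nonlinear scheme to do better. We decide this question in the usual test of size consistency. Let the system consist of $N$ independent fragments, not necessarily identical, with $H=\sum_jH_j$ and $|\Phi\rangle=\bigotimes_j|\Phi_j\rangle$. Assume that $|\Phi_j\rangle$ has weight at least $p$ on an eigenvalue $E_j$ of $H_j$, and that all its remaining weight lies within a distance $W$ of $E_j$. The target is $E=\sum_jE_j$. The smallest error per fragment that can be guaranteed is
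\begin{equation}
\eps_n=\sup_N\ \inf_{\mathcal E}\ \sup_{\text{systems}}\
\frac{|\mathcal E(\kappa_1,\dots,\kappa_n)-E|}{N}.
\label{minimax}
\end{equation}
The infimum runs over all functions $\mathcal E$, which may depend on $N$, $p$ and $W$. Our second result is that for $1/2<p<1$
\begin{equation}
\lim_{n\to\infty}\eps_n\log n=\frac{\pi W\arcsin r}{2\log(1/r)},
\qquad r=\frac{1-p}{p},
\label{sharp}
\end{equation}
and that $E^{(n)}$ attains this limit.

For a ground state, a gap makes $F'(s)$ approach its limit exponentially. This raises the hope that Eq.~(\ref{sharp}) is caused by nearly degenerate levels. Let $\eps_n(\Delta)$ be defined as in Eq.~(\ref{minimax}), but with the remaining weight of each fragment at a distance between $\Delta$ and $W$ from $E_j$, on either side. Our third result is that for $1/2<p<1$ and $0<\Delta\le W/7$
\begin{equation}
0<\liminf_{n\to\infty}\eps_n(\Delta)\log n
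\le\limsup_{n\to\infty}\eps_n(\Delta)\log n<\infty .
\label{gap}
\end{equation}

Section~\ref{sec:upper} proves Eq.~(\ref{upper}) and shows that $p>1/2$ per fragment is necessary. Section~\ref{sec:lower} proves Eqs.~(\ref{sharp}) and (\ref{gap}). In Sec.~\ref{sec:appl} we verify condition~(\ref{cond}) for interacting bonds. Earlier work is discussed in Sec.~\ref{sec:disc}, and Sec.~\ref{sec:concl} collects the conclusions.

\section{Excitation energies at finite order}
\label{sec:upper}
We begin with Eq.~(\ref{upper}). Write $R(s(w))=\sum_{m\ge1}a_mw^m$; the $a_m$ are real. Parseval's identity for $\Im R$ on circles $|w|<1$ gives $\sum_m a_m^2\le2\Theta^2$. Formula~(\ref{formula}) is exact for $F(s)=Es$, so
\begin{equation}
E^{(n)}-E=\frac{\pi}{4hD_n}\,\Im\sum_{m\le n}a_m(i\rho)^m,
\qquad D_n=\sum_{m\le n,\ m\text{ odd}}\frac{\rho^m}{m}.
\label{err}
\end{equation}
The point $s(i\rho)$ is purely imaginary. Hence the imaginary part of the complete series is at most $\theta$ in modulus. Since $\rho^n=1/n$ and $\rho^{-2}-1\ge2\log n/n$, the Cauchy--Schwarz inequality bounds the omitted terms by
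\begin{equation}
\sum_{m>n}|a_m|\rho^m\le\frac{\sqrt2\,\Theta\rho^n}{\sqrt{\rho^{-2}-1}}
\le\frac{\Theta}{\sqrt{n\log n}} .
\end{equation}
The complete series for $D_n$ is
\[
\operatorname{artanh}\rho=\tfrac12\log\coth\frac{\log n}{2n}\ge\tfrac12\log\frac{2n}{\log n}.
\]
Its tail is at most $\rho^n/[n(\rho^{-1}-1)]\le1/(n\log n)$, which is below $\frac12\log2$ for $n\ge3$. Thus $D_n\ge\frac12\log(n/\log n)$, and Eq.~(\ref{upper}) follows from Eq.~(\ref{err}).

The proof uses only Eq.~(\ref{cond}) and the reality of the $\kappa_k$. It therefore applies also to the difference of two cumulant generating functions. Moreover, $h$ need not be known. Condition~(\ref{cond}) persists when $h$ is decreased, so the choice $h=(\log n)^{-1/2}$ gives one sequence of formulas that converges whenever the condition holds.

Now consider a fragment. Its spectral measure, shifted by $-E_j$, has the form $(\delta_0+\sigma)/(1+\|\sigma\|)$. Here $\sigma$ is a positive measure on $[-W,W]$ with mass $\|\sigma\|\le r$. We call such $\sigma$ admissible; every admissible $\sigma$ comes from a fragment. With $\hat\sigma(s)=\int e^{sx}d\sigma(x)$, the fragment contributes
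\begin{equation}
\log(1+\hat\sigma(s))-\log(1+\|\sigma\|)
\end{equation}
to $R(s)$, and $|\hat\sigma(s)|\le re^{W|\Re s|}$. We have $|\arg(1+\xi)|\le\arcsin|\xi|$ for $|\xi|<1$. Hence $N$ fragments with $p>1/2$ satisfy Eq.~(\ref{cond}) with
\begin{equation}
h=W^{-1}\log(1/r),\qquad\theta=N\arcsin r,\qquad\Theta=N\pi/2,
\label{param}
\end{equation}
although their total overlap may be as small as $p^N$. Inserting Eq.~(\ref{param}) into Eq.~(\ref{upper}) gives the upper bounds in Eqs.~(\ref{sharp}) and (\ref{gap}). The case $N=1$ is that of Ref.~\cite{SF}. If the spectrum is unbounded, dominated convergence still gives $|\hat\sigma|<1$ in some strip, so Eq.~(\ref{cond}) holds then as well.

The value $1/2$ per fragment cannot be lowered, even if all cumulants are known. For $p=1/2$ this is shown by two levels of equal weight. For $p<1/2$ it does not help to require that the target be the strictly heaviest level. Take two fragments with levels $0,W$ and weights $\frac12+\delta,\frac12-\delta$, so that $E=0$. Their joint spectral measure is that of a single fragment with levels $0,W,2W$. For small $\delta$ its heaviest level is $W$, with weight $\frac12-2\delta^2\ge p$. Adding a fragment in an exact eigenstate of energy zero, we obtain a second system with $N=2$, the same cumulants, and $E=W$.

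\section{Optimality of the error bound}
\label{sec:lower}
We now prove the lower bounds. We first show that an optimal formula can be taken to be linear. We then show that, for large $n$, such a formula depends in effect only on the phase $\Im F(it)$ for $|t|\le(2h/\pi)\log n$. Finally we construct a fragment whose phase imitates a shift of the energy throughout this interval.

\subsection{Reduction to a linear formula}
\label{sec:linear}
We claim that there is a functional
\begin{equation}
\Lambda(f)=\sum_{k\le n,\ k\text{ odd}}c_kf^{(k)}(0),
\qquad c_k\in\mathbb R,\quad c_1=1,
\end{equation}
such that
\begin{equation}
|\Lambda(\log(1+\hat\sigma))|\le\eps
\label{small}
\end{equation}
for all admissible $\sigma$, with $\eps=\eps_n$. The same holds with $\eps=\eps_n(\Delta)$ if $\sigma$ is restricted to $\Delta\le|x|\le W$. The argument adapts Smolyak's lemma on optimal recovery~\cite{MR} and is identical in the two cases.

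Let $\mathcal C\subset\mathbb R^n$ be the set of vectors $(\kappa_1,\dots,\kappa_n)$ of single fragments with $E_j=0$. It is compact, and it contains a ball. Indeed, the moment vectors of these fragments form a convex set containing $0$ and $(1-p)(x,\dots,x^n)$ for $W/2\le x\le W$. These vectors span $\mathbb R^n$, and moments and cumulants are related by a homeomorphism.

Let $\mathcal K$ be the convex hull of $\mathcal C$ and let $\mathbf e=(1,0,\dots,0)$. Let $x_*$ be the largest number with $x_*\mathbf e\in\mathcal K-\mathcal K$. Write $x_*\mathbf e$ as a difference of two finite convex combinations of points of $\mathcal C$. Multiply the weights by an integer $M$, round down, and fill up with fragments having $\sigma=0$. This gives two systems of $M$ fragments whose cumulant vectors differ by $Mx_*\mathbf e$ plus a remainder bounded independently of $M$.

Since $\mathcal C$ contains a ball, the remainder can be cancelled exactly by adding $M_0$ fragments to each system, with $M_0$ independent of $M$. Now add the constant $Mx_*$ to one fragment Hamiltonian of the second system. The two systems have the same $\kappa_1,\dots,\kappa_n$, while their target energies differ by $Mx_*$. Every $\mathcal E$ errs by at least $Mx_*/2$ on one of them. Letting $M\to\infty$ gives $\eps\ge x_*/2$.

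The origin is interior to the convex set $\mathcal K-\mathcal K$. A supporting hyperplane at $x_*\mathbf e$ therefore gives a linear form $\sum_kc_k\kappa_k$ with $c_1=1$ that varies by at most $x_*$ on $\mathcal K$. The reflection $x\to-x$ preserves the class of fragments and multiplies $\kappa_k$ by $(-1)^k$. Hence the odd part of the form has modulus at most $x_*/2$ on $\mathcal C$. This proves the claim.

\subsection{Bounds on the Cauchy transform}
\label{sec:cauchy}
In this subsection and the next we use Eq.~(\ref{small}) only for $\sigma$ supported in $[0,W]$. Until Sec.~\ref{sec:gap} we choose units with $W=1$, so that $h=\log(1/r)$. Define
\begin{equation}
Q(\zeta)=\Lambda\Big(\frac1{\zeta-s}\Big)=\sum_k\frac{c_k\,k!}{\zeta^{k+1}},
\qquad\text{so that}\qquad
\Lambda(f)=\frac1{2\pi i}\oint Q(\zeta)f(\zeta)\,d\zeta .
\end{equation}
The function $Q$ is even and has real coefficients. Fix $a'>a>h$ and put $d(\zeta)=\min(|\Re\zeta|,|\Im\zeta|)$. Constants denoted by $C$ depend only on $r$, $a$ and $a'$. We first show that there is an $A=A(r,a)$ with
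\begin{equation}
|Q(\zeta)|\le C\eps/d(\zeta)
\label{Qbound}
\end{equation}
in the four quadrants $|\Re\zeta|\ge a$, $|\Im\zeta|\ge A$. The idea is to place a zero of $1+\hat\sigma$ at $\zeta$, and then to move this zero and its conjugate while all others stay fixed.

Since $e^{-a}<r$, we can choose $0<\eta<1$ with
\[
(1+\eta e^a)e^{-a(1-\eta)}+2\eta\le r .
\]
Put $A=2\pi/\eta$, and let $\zeta=y+iv$ with $y\ge a$, $v\ge A$. As $x$ runs through $[1-\eta,1]$, the factor $e^{ivx}$ takes every phase. There are thus $x_0\in[1-\eta,1]$ and $0\le m_0\le(1+\eta e^a)e^{-a(1-\eta)}$ with
\[
1+\eta\int_0^1e^{(a+iv)x}dx+m_0e^{(a+iv)x_0}=0 .
\]
Define a measure on $[0,1]$ by
\begin{equation}
d\sigma=e^{-(y-a)x}\,(\eta\,dx+m_0\delta_{x_0}).
\end{equation}
Its mass is at most $r-\eta$, and $g=1+\hat\sigma$ vanishes at $\zeta$ and $\bar\zeta$. Interchanging the integrations and using $g(\zeta)=0$, one finds
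\begin{equation}
\frac{g(s)}{s-\zeta}=\int_0^1e^{sx}u(x)\,dx,\qquad
u(x)=-e^{-\zeta x}\Big(1+\int_{[0,x]}e^{\zeta x'}d\sigma(x')\Big).
\end{equation}
In particular $|u(x)|\le(1+e^a)e^{-(y-a)x}$.

For complex $z$ with $|z|\le z_0=\eta/[4(1+e^a)]$, partial fractions give
\begin{equation}
g(s)\Big(1+\frac z{s-\zeta}\Big)\Big(1+\frac{\bar z}{s-\bar\zeta}\Big)
=g(s)+\int_0^1e^{sx}\,2\Re[\alpha u(x)]\,dx ,
\label{move}
\end{equation}
where $\alpha=z[1+\bar z/(\zeta-\bar\zeta)]$ and $|\alpha|\le2|z|$. The added density is at most $\eta e^{-(y-a)x}$ in modulus. Hence the right side is again of the form $1+\hat\sigma'$, with $\sigma'\ge0$ on $[0,1]$ and $\|\sigma'\|\le r$.

Apply Eq.~(\ref{small}) to $\sigma$ and $\sigma'$. By Eq.~(\ref{move}), the analytic function
\[
\varphi(z)=\Lambda\big(\log[1+z/(s-\zeta)]\big)
\]
satisfies $|\Re\varphi(z)|\le\eps$ for $|z|\le z_0$. The first Fourier coefficient of $\Re\varphi$ on $|z|=z_0$ then gives
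\begin{equation}
|Q(\zeta)|=|\varphi'(0)|\le2\eps/z_0 .
\label{Qflat}
\end{equation}
By symmetry this holds in all four quadrants.

The normalization $c_1=1$ has not been used. For $L\ge1$, the functional $f\mapsto\Lambda(f(\cdot/L))$ also obeys Eq.~(\ref{small}), and its Cauchy transform is $LQ(L\zeta)$. Apply Eq.~(\ref{Qflat}) to it at the point $\zeta/L$, with $L=\min(|\Re\zeta|/a,|\Im\zeta|/A)$. This gives Eq.~(\ref{Qbound}) in the quadrants.

We next extend Eq.~(\ref{Qbound}) into the half-strips between the quadrants. This is where the order $n$ enters. As a function of $1/\zeta$, $Q$ is a polynomial of degree at most $n+1$, and it obeys Eq.~(\ref{Qflat}) on a fixed disc. The maximum of such a polynomial on concentric larger discs grows at most like the $(n+1)$th power of the radius. Therefore the subharmonic function $U=\log|z_0Q/2\eps|$ satisfies $U\le Cn$ for $|\zeta|\ge\min(a,A)$.

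On the half-strip $|\Re\zeta|\le a$, $\Im\zeta\ge A$, we have $U\le0$ on the long sides and near infinity, and $U\le Cn$ on the base. Comparison with a positive harmonic function gives
\begin{equation}
U(\zeta)\le Cn\,e^{-\pi\Im\zeta/2a'}\cos(\pi\Re\zeta/2a').
\end{equation}
In the same way, $U\le Cn\,e^{-\pi\Re\zeta/4A}\cos(\pi\Im\zeta/4A)$ on the half-strip $\Re\zeta\ge a$, $|\Im\zeta|\le A$. Put
\begin{equation}
T=\frac{2a'}{\pi}\log n,\qquad S=\frac{2A}{a'} .
\end{equation}
Then $U\le C$ for $\Im\zeta\ge T$ in the first half-strip, and for $\Re\zeta\ge ST$ in the second. In both, $d(\zeta)$ is bounded. For large $n$, Eq.~(\ref{Qbound}) thus holds everywhere outside the cross
\begin{equation}
X_n=\{|\Re\zeta|\le a,\ |\Im\zeta|\le T\}\cup
\{|\Re\zeta|\le ST,\ |\Im\zeta|\le A\}.
\end{equation}

\subsection{The limit of large order}
\label{sec:limit}
The product $\eps T$ is bounded in $n$ by Sec.~\ref{sec:upper}. Take a subsequence along which it tends to its lower limit $\eps_*$, and set $q_n(\zeta)=T^2Q(T\zeta)$. Then $|q_n|\le C\eps T/d$ outside $X_n/T$, and these sets shrink to
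\[
X=[-S,S]\cup i[-1,1].
\]
The function $|q_n|^{1/2}$ is subharmonic and $d^{-1/2}$ is locally integrable. Averaging over small discs shows that the $q_n$ are locally bounded on all of $\mathbb C\setminus X$, including the axes.

By Montel's theorem, a further subsequence converges locally uniformly to an even function $q$, analytic outside $X$. Each $q_n$ is analytic at infinity with leading term $\zeta^{-2}$, because $c_1=1$. Hence
\begin{equation}
q(\zeta)=\zeta^{-2}+O(\zeta^{-4})\quad(\zeta\to\infty),
\qquad |q(\zeta)|\le C\eps_*/d(\zeta).
\label{q}
\end{equation}
In particular $q\ne0$, and so $\eps_*>0$. This already shows that the rate $1/\log n$ cannot be improved.

\subsection{The constant}
For $f$ analytic near $X$, define
\begin{equation}
\lambda(f)=\frac1{2\pi i}\oint qf\,d\zeta=\lim T\Lambda(f(\cdot/T)),
\end{equation}
where the contour surrounds $X$. Then $\lambda(s)=1$, and $\lambda$ vanishes on even functions.

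Let $\sigma\ge0$ have mass at most $r$ and arbitrary compact support. The function $\log(1+\hat\sigma)$ is analytic near $X$, since $\hat\sigma\ge0$ on the real axis and $|\hat\sigma|\le r$ on the imaginary axis. For large $T$, $\hat\sigma(s/T)$ is the transform of an admissible measure. Equation~(\ref{small}) therefore gives
\begin{equation}
|\lambda(\log(1+\hat\sigma))|\le\eps_* .
\label{limsmall}
\end{equation}

We now show that the real arms of $X$ do not contribute. Let $P$ be a second antiderivative of $q$ on the simply connected domain $\{\Re\zeta>0\}\setminus(0,S]$. By Eq.~(\ref{q}), $P'$ grows at most logarithmically towards the slit. Thus $P$ has continuous boundary values on $(0,\infty)$ from both sides. Let $J(x)=P(x-i0)-P(x+i0)$; it vanishes for $x>S$.

Fix $s_0>0$. For large $k$, the measure $\sigma=e^{-ks_0}\delta_k$ has mass below $r$. By Eq.~(\ref{limsmall}),
\begin{equation}
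\lambda(f_k)\to0\quad(k\to\infty),\qquad
f_k(s)=k^{-1}\log\big(1+e^{k(s-s_0)}\big).
\end{equation}
The function $f_k$ and its first two derivatives tend to zero uniformly on $\Re s\le s_0/2$.

Split the contour at the points $s_0/2\pm i$. One part can be kept fixed in $\Re s\le s_0/2$ and contributes $o(1)$. On the other part we integrate by parts twice. We then collapse it onto the segment between these two points and the two banks of the slit. The boundary terms and the segment contribute $o(1)$, and we are left with
\begin{equation}
2\pi i\,\lambda(f_k)=\int_{s_0/2}^\infty
\frac{k\,J(x)\,dx}{4\cosh^2[k(x-s_0)/2]}+o(1)\ \longrightarrow\ J(s_0).
\end{equation}
Hence $J=0$. By Morera's theorem $P$, and with it $q$, continues analytically across $(0,S]$. Since $q$ is even, it is analytic outside $i[-1,1]$.

Averaging $|q|^{1/2}$ over the disc of radius $|\Re\zeta|/2$ about $\zeta$ now turns Eq.~(\ref{q}) into $|q(\zeta)|\le C\eps_*/|\Re\zeta|$. An analytic function bounded by an inverse power of the distance to a line has boundary values on that line as distributions of finite order (Ref.~\cite{Hormander}, Theorem 3.1.11). Collapsing the contour onto the imaginary axis, we obtain from the jump of $q$ a distribution $\ell$ in the variable $t$, supported in $[-1,1]$, with $\lambda(f)=\ell(-if(it))$.

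The odd part of $\log(1+\hat\sigma(it))$ is $i\phi_\sigma(t)$, where $\phi_\sigma(t)=\arg(1+\hat\sigma(it))$. Therefore
\begin{equation}
\ell(t)=1,\qquad|\ell(\phi_\sigma)|\le\eps_* .
\label{ell}
\end{equation}
The inequality extends to all $\sigma\ge0$ of mass at most $r$ with finite moments of every order. Indeed, truncating such a $\sigma$ approximates $\phi_\sigma$ uniformly together with each derivative.

It remains to find a $\sigma$ whose phase is linear near $[-1,1]$. We use an alternating Fourier series of the kind behind the Riesz--Boas interpolation formulas~\cite{Boas}. Let $0<\omega<\arcsin r$, and choose $\tau>1$ with $\omega\tau<\arcsin r$. With $\nu_j=(j+\frac12)\pi/\tau$, one has for $|t|\le\tau$
\begin{equation}
\sin\omega t=\sum_{j\ge0}B_j\sin\nu_jt,\qquad
B_j=\frac2\tau\int_0^\tau\sin\omega t\,\sin\nu_jt\,dt
=\frac{2(-1)^j\omega\cos\omega\tau}{\tau(\nu_j^2-\omega^2)} .
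\end{equation}
Since $\omega\tau<\pi/2$, the sign of $B_j$ is $(-1)^j$. Setting $t=\tau$ gives $\sum_j|B_j|=\sin\omega\tau<r$.

Convolve the series with a smooth even probability density of small support, and let $\chi$ be the Fourier transform of that density. The coefficients $B_j'=B_j\chi(\nu_j)/\chi(\omega)$ decay faster than any power. If the support is small enough, then $\sum_j|B_j'|\le r$, and $\sum_jB_j'\sin\nu_jt=\sin\omega t$ on a neighborhood of $[-1,1]$. Choose
\begin{equation}
\sigma=\sum_j|B_j'|\,\delta_{\omega+\nu_j\operatorname{sgn}B_j'} .
\end{equation}
On that neighborhood
\[
\Im\big[e^{-i\omega t}(1+\hat\sigma(it))\big]
=-\sin\omega t+\sum_jB_j'\sin\nu_jt=0 .
\]
As $\phi_\sigma$ is continuous and vanishes at $0$, it equals $\omega t$ there. Equation~(\ref{ell}) gives $\omega\le\eps_*$, and hence $\eps_*\ge\arcsin r$. In other words,
\begin{equation}
\liminf_{n\to\infty}\eps_n\log n\ge\frac{\pi\arcsin r}{2a'} .
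\end{equation}
Letting $a'$ decrease to $h$ and restoring $W$ completes the proof of Eq.~(\ref{sharp}).

\subsection{Fragments with a gap}
\label{sec:gap}
A level above the target and a level below it produce, through the logarithm, a frequency that can lie inside the gap. We use this to reduce the problem with a gap to the one without.

Products of measures denote convolutions here, and $1$ stands for $\delta_0$. We call a measure gapped if it equals $1+\sigma$, with $\sigma$ admissible and supported in $\Delta\le|x|\le W$. Take $\Lambda$ from Sec.~\ref{sec:linear} with $\eps=\eps_n(\Delta)$. For a compactly supported signed measure $G$ of positive total mass, write $\Lambda[G]=\Lambda(\log\hat G)$. This is additive on products, and $|\Lambda[G]|\le\eps$ if $G$ is gapped.

We will show that there is an $r'=r'(r)\in(0,1)$ with
\begin{equation}
|\Lambda[1+\sigma]|\le8\eps
\quad\text{for all $\sigma\ge0$ on $[0,\Delta/2]$ with }\|\sigma\|\le r' .
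\label{reduce}
\end{equation}
Sections~\ref{sec:cauchy} and \ref{sec:limit} then apply with $r'$, $\Delta/2$, $8\eps$ in place of $r$, $W$, $\eps$. Their conclusion $\eps_*>0$ is the lower bound in Eq.~(\ref{gap}).

Let $\mathcal A$ be the Banach algebra of signed measures on $[0,\Delta)$, in which each convolution is followed by restriction to that interval. Let
\[
\Gamma(\beta)=1+\beta+2\beta^2+5\beta^3+\cdots
\]
be the Catalan series, evaluated in $\mathcal A$. It solves $\Gamma=1+\beta\Gamma^2$.

First let $\beta\ge0$ have small norm, and put $G=\Gamma(\beta)$. With ordinary convolution we have $1+\beta G^2=G+\nu$, where $\nu\ge0$ is carried by $[\Delta,3\Delta)$ and $\|\nu\|=O(\|\beta\|)$. Put
\[
Y=1+(G-1)\nu,\qquad Z_+=\tfrac2r\,\delta_{5\Delta},\qquad Z_-=\tfrac r2\,\delta_{-5\Delta}.
\]
Since $Z_+Z_-=1$ and $Y+\beta G^2=G+G\nu$, multiplying out gives the identity
\begin{equation}
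G\,(1+\nu+Z_+\beta+Z_-Y)=(Y+Z_+\beta G)\,(1+Z_-G).
\end{equation}
Each of the three brackets is $1$ plus a positive measure on $\Delta\le|x|\le7\Delta$ of mass at most $r/2+O(\|\beta\|)$. All three are thus gapped, and
\begin{equation}
|\Lambda[\Gamma(\beta)]|\le3\eps .
\label{catalan}
\end{equation}

Next let $\sigma$ be as in Eq.~(\ref{reduce}). The power series $K(\beta)=\log\Gamma(\beta)-\beta$ starts at second order. The positive and negative parts $\beta^\pm$ of a signed measure depend on $\beta$ with Lipschitz constant one. For small $r'$, the map
\begin{equation}
\beta\mapsto\log(1+\sigma)-K(\beta^+)+K(\beta^-)
\end{equation}
is therefore a contraction of the ball of radius $2\|\sigma\|$ in $\mathcal A$. Its fixed point satisfies $\Gamma(\beta^+)=(1+\sigma)\Gamma(\beta^-)$ in $\mathcal A$.

Return to ordinary convolution and set $G_1=\Gamma(\beta^+)$ and $G_2=(1+\sigma)\Gamma(\beta^-)$. These measures agree on $[0,\Delta)$, are carried by $[0,2\Delta)$, and satisfy $G_i-1\ge0$. Let $V_0$ be the inverse of $G_1$ in $\mathcal A$. Then $\mu_i=G_iV_0-1$ is carried by $[\Delta,3\Delta)$ and has norm $O(r')$. With $V=V_0+|\mu_1|+|\mu_2|$, both measures
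\begin{equation}
G_iV=1+\mu_i+G_i(|\mu_1|+|\mu_2|),\qquad i=1,2,
\end{equation}
are gapped for small $r'$. Hence $|\Lambda[G_1]-\Lambda[G_2]|\le2\eps$. Together with Eq.~(\ref{catalan}) for $\beta^+$ and $\beta^-$, this proves Eq.~(\ref{reduce}) and thereby Eq.~(\ref{gap}).

\section{Application to interacting bonds}
\label{sec:appl}
Condition~(\ref{cond}) is not restricted to independent fragments. Consider $N$ bonds $I$, each interacting with at most $D$ others. Each bond has finitely many states $a_I$, which diagonalize its full internal Hamiltonian and may differ in electron number. We take the pair interactions between bonds to be diagonal in these states.

Choose any configuration as the target, with energy $E$, and label its state on each bond by $0$. After regrouping terms, the eigenvalues of $H$ are
\begin{equation}
E+\sum_Iu_I(a_I)+\sum_{\{I,J\}}v_{IJ}(a_I,a_J),
\end{equation}
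where $u_I$ and $v_{IJ}$ vanish if any argument is $0$. Choose $W$ such that $|u_I(a)|+\sum_J\max_b|v_{IJ}(a,b)|\le W$ for all $I$ and $a$.

Let $|\Phi\rangle$ be a product state with weights $p_I(a)$ and $p_I(0)\ge p$. Assume that for some $0<\gamma<1$
\begin{equation}
r=\frac{1-p}{p}<r_D=\gamma\Big(\frac{1-\gamma}{1+\gamma}\Big)^D .
\label{local}
\end{equation}
For $D=0$ this is the condition $p>1/2$. In the diamond structure a bond shares an atom with $D=6$ others, and $\gamma=1/12$ shows that $p\ge0.971$ suffices. We show that Eq.~(\ref{cond}) holds with
\begin{equation}
h=W^{-1}\log(r_D/r),\qquad\theta=\Theta=N\arcsin\gamma .
\label{bondparam}
\end{equation}

The proof is a recursion for ratios of partition functions, as used for lattice gases~\cite{Weitz}. Fix $s$ in the strip. For a set $U$ of bonds and complex activities $z_I(a)$ with $z_I(0)=1$, put
\begin{equation}
\Xi_U(z)=\sum_{(a_I)_{I\in U}}\ \prod_{I\in U}z_I(a_I)
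\prod_{\{I,J\}\subset U}e^{sv_{IJ}(a_I,a_J)},\qquad\Xi_\emptyset=1 .
\end{equation}
Call $z$ small on $U$ if, for every $I\in U$,
\begin{equation}
\sum_{a\ne0}|z_I(a)|\exp\Big(|\Re s|\sum_{J\in U}\max_b|v_{IJ}(a,b)|\Big)\le r_D .
\end{equation}
We claim that then $\Xi_U(z)\neq0$ and, for every $I\in U$,
\begin{equation}
\Xi_U(z)=(1+\xi)\,\Xi_{U\setminus I}(z)\quad\text{with}\quad|\xi|\le\gamma .
\label{ratio}
\end{equation}

Suppose that this holds for all smaller sets. Summing first over the state of bond $I$ gives
\begin{equation}
\xi=\sum_{a\ne0}z_I(a)\frac{\Xi_{U\setminus I}(z^a)}{\Xi_{U\setminus I}(z)},
\qquad z_J^a(b)=z_J(b)\,e^{sv_{IJ}(a,b)} .
\end{equation}
Pass from $z$ to $z^a$ by changing one neighbor $J$ of $I$ at a time. All intermediate activities are small on $U\setminus I$. Since $\Xi_{U\setminus\{I,J\}}$ does not contain $z_J$, each step multiplies $\Xi_{U\setminus I}$ by a factor $(1+\xi')/(1+\xi'')$ with $|\xi'|,|\xi''|\le\gamma$. There are at most $D$ steps, so
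\[
|\xi|\le r_D\Big(\frac{1+\gamma}{1-\gamma}\Big)^D=\gamma .
\]
This proves Eq.~(\ref{ratio}) by induction.

Now $\langle\Phi|e^{sH}|\Phi\rangle=e^{sE}\,\Xi(z)\prod_Ip_I(0)$, where $\Xi$ refers to all bonds and $z_I(a)=e^{su_I(a)}p_I(a)/p_I(0)$. These activities are small throughout the strip. Removing the bonds one by one writes $\Xi$ as a product of $N$ analytic factors $1+\xi(s)$ with $|\xi|\le\gamma$. This proves Eq.~(\ref{bondparam}).

For an excitation energy we take a second target configuration, with energy $E'$, and a second product state $|\Phi'\rangle$. Suppose that they satisfy the same assumptions and differ from the first pair on only $m$ bonds. An electron or a hole added to one bond corresponds to $m=1$.

Remove these $m$ bonds from both partition functions by Eq.~(\ref{ratio}). The remaining sums have the same pair terms, and their activities differ on at most $mD$ bonds. Changing these one at a time, we write $\Xi'/\Xi$ as a product of at most $2m(D+1)$ factors $(1+\xi)^{\pm1}$. The difference of the two generating functions thus obeys Eq.~(\ref{cond}) with $\theta=\Theta=2m(D+1)\arcsin\gamma$. Equation~(\ref{upper}) yields
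\begin{equation}
\big|(E'^{(n)}-E^{(n)})-(E'-E)\big|\le
\frac{\pi m(D+1)W\arcsin\gamma}{\log(r_D/r)\,\log(n/\log n)}
\Big(1+\frac1{\sqrt{n\log n}}\Big).
\end{equation}
The right side does not depend on $N$, although both overlaps may be as small as $p^N$.

\section{Discussion}
\label{sec:disc}
The closest earlier result is that of Schork and Fulde~\cite{SF}. The use of real time, and the observation that a dominant level controls the phase of the survival amplitude, are theirs. Their argument also extends at once to the limit~(\ref{SFlimit}) for independent fragments. What is added here is a formula of finite order with an error bound, its validity for interacting bonds, and the optimality statements~(\ref{sharp}) and (\ref{gap}). We know of no earlier matching upper and lower bounds for excited-state energies from cumulants. Shea and Neuscamman~\cite{SN} found a different obstruction, namely that a class of variational principles for excited states is not size consistent.

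The tools behind the upper bound are familiar. Conformal maps are a standard means of resummation~\cite{CD}. Continuing a logarithm through a zero-free region is the basis of Barvinok's method~\cite{Barvinok}. An order that grows exponentially with the time to be reached also occurs in cluster expansions for quantum dynamics~\cite{WA}. Formula~(\ref{formula}) is related to Luk\'acs's determination of a jump from the logarithmic growth of a conjugate Fourier series~\cite{Lukacs}. In statistics, Fourier methods give optimal rates for locating a majority component from noisy samples~\cite{KG}.

These works do not give the lower bounds. Our data are exact, and the functions $F$ that occur are sums of logarithms of Laplace transforms of positive measures. They form a much smaller class than all functions obeying Eq.~(\ref{cond}); for instance, they are analytic along the whole real axis. Section~\ref{sec:lower} shows that this extra structure does not change even the leading constant.

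The first $n$ moments and the first $n$ cumulants determine each other. Equations~(\ref{sharp}) and (\ref{gap}) therefore limit the CMX, Pad\'e extrapolations, the plaquette expansion and the Lanczos method started from $|\Phi\rangle$ alike. They hold already for fragments with finitely many levels, because by Carath\'eodory's theorem each $\sigma$ can be replaced by finitely many atoms with the same mass and the same first $n$ moments.

The lower bounds concern the worst case over all sizes. They do not exclude fast convergence for a given small system. Nor do they cover methods that use operators other than powers of $H$, such as the local operators in Ref.~\cite{SF}. We have also not established condition~(\ref{cond}) for the full semiconductor model of that paper, whose hopping and dipole terms between bonds are absent from Sec.~\ref{sec:appl}.

\section{Summary and Conclusions}
\label{sec:concl}
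We have expressed the energy of an excited state as the limit of explicit linear combinations of finitely many cumulants. Each of them is size consistent, and so is the condition under which they converge. For independent fragments an overlap above $1/2$ is needed only per fragment, and this threshold is exact. The worst-case error per fragment decreases as $1/\log n$, with the smallest leading constant that any function of the same cumulants can have. A gap of up to $W/7$ around the target level leaves the rate unchanged.

For bonds with commuting interactions, a condition on each single bond replaces the global overlap condition, and local excitation energies converge uniformly in the volume. A faster guarantee for excited states of large systems requires stronger assumptions, or information beyond the cumulants of $H$ in one reference state.

\begin{thebibliography}{99}
\bibitem{Kubo} R. Kubo, J. Phys. Soc. Jpn. {\bf 17}, 1100 (1962).
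\bibitem{HW} D. Horn and M. Weinstein, Phys. Rev. D {\bf 30}, 1256 (1984).
\bibitem{Stubbins} C. Stubbins, Phys. Rev. D {\bf 38}, 1942 (1988).
\bibitem{CMX} J. Cioslowski, Phys. Rev. Lett. {\bf 58}, 83 (1987); P. J. Knowles, Chem. Phys. Lett. {\bf 134}, 512 (1987).
\bibitem{Hollenberg} L. C. L. Hollenberg, Phys. Rev. D {\bf 47}, 1640 (1993).
\bibitem{BF} K. W. Becker and P. Fulde, Z. Phys. B {\bf 72}, 423 (1988).
\bibitem{SF} T. Schork and P. Fulde, {\em Calculating excitation energies with the help of cumulants}, arXiv:cond-mat/9312007.
\bibitem{KF} K. Kladko and P. Fulde, {\em Geometrical properties of cumulant expansions}, arXiv:cond-mat/9709044.
\bibitem{AFR} P. Amore, F. M. Fern\'andez, and M. Rodriguez, {\em Further analysis of the connected moments expansion}, arXiv:1011.2260.
\bibitem{MR} C. A. Micchelli and T. J. Rivlin, {\em A survey of optimal recovery}, in {\em Optimal Estimation in Approximation Theory} (Plenum, New York, 1977).
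\bibitem{Hormander} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, Berlin, 1990).
\bibitem{Boas} R. P. Boas, {\em Entire Functions} (Academic, New York, 1954), Chap.~11.
\bibitem{Weitz} D. Weitz, {\em Counting independent sets up to the tree threshold}, in Proc. 38th ACM Symposium on Theory of Computing (2006), p.~140.
\bibitem{SN} J. A. R. Shea and E. Neuscamman, {\em Size consistent excited states via algorithmic transformations between variational principles}, arXiv:1708.09805.
\bibitem{CD} O. Costin and G. V. Dunne, Phys. Lett. B {\bf 808}, 135627 (2020).
\bibitem{Barvinok} A. Barvinok, {\em Combinatorics and Complexity of Partition Functions} (Springer, Cham, 2016).
\bibitem{WA} D. S. Wild and \'A. M. Alhambra, {\em Classical simulation of short-time quantum dynamics}, arXiv:2210.11490.
\bibitem{Lukacs} F. Luk\'acs, J. Reine Angew. Math. {\bf 150}, 107 (1920).
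\bibitem{KG} S. Kotekal and C. Gao, {\em Optimal estimation of the null distribution in large-scale inference}, arXiv:2401.06350.
\end{thebibliography}
\end{document}
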